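\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,titlesec}
\usepackage[margin=2.5cm]{geometry}
\setlist{noitemsep,topsep=2pt}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{question}[subsection]{Question}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}

\titleformat{\section}[block]{\filcenter\normalfont\large\bfseries}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{.5em}{}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
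\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{center}
\textbf{\Large HODGE CLASSES ON ABELIAN VARIETIES}
\vspace{4mm}

\textbf{\Large OF DIMENSION SIX AND SEVEN}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{6mm}

\begin{quote}\small
\textbf{Abstract.} We determine the Hodge groups of complex abelian varieties of dimension at most~$7$, and we prove the Hodge conjecture for these varieties outside three explicit families. In particular, it holds for all non-simple abelian sixfolds outside countably many curves in the moduli space. Two of the three families carry Hodge classes that are not explained by divisors, by Weil classes of imaginary quadratic fields, or by CM abelian varieties. For infinitely many of the exceptional curves we prove that these classes are algebraic too. The algebraicity results use Markman's theorem on split sixfolds of Weil type and the recent proof of the Hodge conjecture for CM abelian varieties.
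\medskip

\noindent
\textit{Mathematics Subject Classification:} 14C30, 14C25, 14K22
\end{quote}

\section{Introduction}

We study the following problem.

\begin{question}\label{question}
What are the Hodge classes on complex abelian varieties of dimension $6$ and~$7$, and are they algebraic?
\end{question}

In dimension at most~$5$ the answer is known. Moonen and Zarhin~\cite{MZ} showed that the Hodge ring is then generated by divisor classes and pull-backs of Weil classes on fourfolds, and Markman~\cite{Markman} proved that the latter are algebraic. We answer the first half of Question~\ref{question} by determining the Hodge groups (Theorem~\ref{thm:Hg}). We answer the second half for all varieties that have no isogeny factor of one of the following three kinds.
\begin{enumerate}[label=(\alph*)]
\item A simple sixfold of Albert type III or~IV, not of CM type, which is of Weil type but not of split Weil type.
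\item A sixfold $A\times B$, where $A$ is a simple fourfold whose endomorphism algebra is a quartic CM field~$E$, and $B$ is the reflex surface of~$A$. This is a CM abelian surface, defined in Example~\ref{exa:b}, whose $H^2$ contains $\bigwedge^2_E H^1(A,\Q)$.
\item A sevenfold $Y\times C$, where $Y$ is a simple sixfold whose endomorphism algebra is the compositum~$E$ of two imaginary quadratic fields $K$ and~$K'$, acting with signatures $(3,3)$ and $(4,2)$, and $C$ is an elliptic curve with complex multiplication by~$K'$.
\end{enumerate}
A variety of type (b) or~(c) carries a $4$-dimensional space~$N$ of Hodge classes of codimension~$2$, which we describe in Section~\ref{sec:Exa}.

\begin{ThmA}
Let $X$ be a complex abelian variety of dimension at most~$7$. If $X$ has no isogeny factor of type \textup{(a)}, \textup{(b)} or~\textup{(c)}, the Hodge conjecture holds for~$X$. In general, it holds for~$X$ if and only if the Weil classes on its factors of type~\textup{(a)} and the classes in~$N$ on its factors of types \textup{(b)} and~\textup{(c)} are algebraic.
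\end{ThmA}

Thus a non-simple abelian sixfold satisfies the Hodge conjecture, except possibly if it is isogenous to a variety of type~(b). Such varieties lie on countably many curves in the moduli space. On powers, two more kinds of factors matter:
\begin{enumerate}[label=(\alph*),start=4]
\item a fourfold of Mumford type;
\item a product $Y\times C$, where $C$ is an elliptic curve with complex multiplication by a field~$K$, and $Y$ is simple, not of CM type, with an action of~$K$ of signature $(4,1)$, $(4,2)$ or $(5,1)$.
\end{enumerate}

\begin{ThmB}
If $\dim(X)\leq 7$ and $X$ has no isogeny factor of the types \textup{(a)--(e)}, the Hodge conjecture holds for all powers of~$X$.
\end{ThmB}

\subsection{}
Theorems A and~B rest on two algebraicity theorems, both taken from recent preprints and stated in~\ref{ssec:input}. The first is Markman's. The second is the Hodge conjecture for CM abelian varieties~\cite{OCM}; see also \cite{vHS} and~\cite{Milne26}. The closest earlier result is~\cite{OPowers}, which treats the powers of split Weil sixfolds and of varieties of dimension at most~$5$ with an imaginary quadratic action. Hodge groups of simple varieties were studied by Tankeev and Ribet in prime dimension (see~\cite{Ribet}) and by Flapan~\cite{Flapan} in dimension twice a prime. Our analysis of products follows the methods of Hazama~\cite{Hazama} and of~\cite{MZ}. The main new point is the determination of the relations between the factors of a non-simple variety. This has to be done integrally, because the group that fixes the algebraic classes is not known to be connected. The families (b) and~(c) come out of this analysis.

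The algebraicity of Weil classes on split eightfolds, which would dispose of~(a), was announced in~\cite{OEight}. Two companion manuscripts based on the same method have been withdrawn, and we make no use of it.

\subsection{}
The classes in~$N$ have no analogue in lower dimension; see Proposition~\ref{prop:new}. We do not prove that they are always algebraic, and we do not settle~(a), so the Hodge conjecture in dimensions $6$ and~$7$ is not proved in full. We do, however, treat infinitely many of the curves of type~(b).

\begin{ThmC}
Let $A\times B$ be of type~\textup{(b)}, and suppose $E$ contains $\sqrt{-1}$ or~$\sqrt{-3}$. Then the Hodge conjecture holds for all powers of $A\times B$.
\end{ThmC}

\begin{notation}
(i) Abelian varieties are complex and are considered up to isogeny. Cohomology has rational coefficients unless otherwise stated. Characters are written additively.

(ii) Let an imaginary quadratic field~$K$ act on~$X$, and let $\kappa\colon K\to\C$ be an embedding. The signature of the action is the pair $(p,q)$ of Hodge numbers of the eigenspace $H^1(X,\C)_\kappa$; we usually choose $\kappa$ so that $p\geq q$. If $p=q$, then $X$ is of Weil type, and the elements of $\bigwedge^{2p}_K H^1(X)\subset H^{2p}(X)$ are its Weil classes.

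(iii) There is always a polarization whose Rosati involution induces complex conjugation on~$K$. It gives a hermitian form of signature $(p,q)$ on~$H^1(X)$. We say that $X$ is of split Weil type if this form is hyperbolic for some choice of $K$ and of the polarization. By Landherr's theorem, a hermitian form over a CM field is determined by its rank, its signatures and its determinant modulo norms.
\end{notation}

\section{Twisting determinants by CM abelian varieties}

\subsection{}\label{ssec:groups}
Let $X$ be a polarized abelian variety and $V=H^1(X)$. We have algebraic groups
\[
\Hg(X)\subset G(X)\subset L(X)\subset \mathrm{Sp}(V)\,.
\]
Here $\Hg(X)$ is the Hodge group, $L(X)$ is the centralizer of $\End^0(X)$, and $G(X)$ is the subgroup that fixes all algebraic classes in $H^*(X^k)=\bigwedge^*(V^{\oplus k})$ for all~$k$.

On abelian varieties homological and numerical equivalence agree~\cite{Lieberman}, so their homological motives form a semisimple Tannakian category; see \cite{Jannsen} and \cite[Chapter~6]{Andre}. Hence a class in $H^*(X^k)$ is algebraic if and only if it is invariant under~$G(X)$, and the projections $G(X\times X')\to G(X)$ are surjective. Algebraic correspondences are equivariant for these groups. The Hodge conjecture holds for all powers of~$X$ if and only if $G(X)=\Hg(X)$.

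\subsection{}\label{ssec:input}
We use the following two theorems.
\begin{itemize}
\item[(M)] The Weil classes on an abelian sixfold whose hermitian form is hyperbolic are algebraic \cite[Theorem~1.5.1]{Markman}.
\item[(CM)] The Hodge conjecture holds for every abelian variety~$B$ of CM type~\cite{OCM}. In particular, $G(B)=\Hg(B)$.
\end{itemize}

\subsection{}\label{ssec:Albert}
Let $Y$ be simple of dimension~$g$. Let $E$ be the centre of $\End^0(Y)$, and write $e=[E:\Q]$ and $d^2=[\End^0(Y):E]$. Then
\[
H^1(Y,\C)=\bigoplus_{\sigma\colon E\to\C} W_\sigma^{\oplus d}\,,
\]
where the $W_\sigma$ are irreducible, pairwise non-isomorphic representations of $\Hg(Y)_\C$. They are permuted transitively by $\Gamma=\Aut(\C)$. Their common dimension~$n$ satisfies $nde=2g$ and $d\mid n$. The group $L(Y)_\C$ is $\prod \mathrm{Sp}(W_\sigma)$ for Albert types I and~II, and $\prod\mathrm{O}(W_\sigma)$ for type~III. For type~IV we have $W_{\bar\sigma}=W_\sigma^\vee$, and $L(Y)_\C$ is $\prod\mathrm{GL}(W_\sigma)$, with one factor for each pair $\{\sigma,\bar\sigma\}$. For arbitrary~$X$, the group $L(X)$ is the product of the~$L(Y)$ over the distinct simple factors~$Y$. (See \cite[\S\S1--2]{Milne99}.)

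If $Y$ is of type~IV, let $\delta_\sigma$ be the determinant of~$W_\sigma$, and let $\Delta(Y)$ be the group of characters generated by the~$\delta_\sigma$. It is free of rank~$e/2$, and $\delta_{\bar\sigma}=-\delta_\sigma$. For the other types put $\Delta(Y)=0$. In general let $\Delta(X)=\bigoplus\Delta(Y)$, summed over the distinct simple factors. The group~$\Gamma$ acts on it by $\gamma\delta_\sigma=\delta_{\gamma\sigma}$.

Define a linear form $w\colon\Delta(X)\to\Z$ by $w(\delta_\sigma)=\dim W_\sigma^{1,0}-\dim W_\sigma^{0,1}$. To $\delta\in\Delta(X)$ we attach the function
\[
f(\delta)\colon\Gamma\to\Z\,,\qquad \gamma\mapsto w(\gamma\delta)\,.
\]
By the definition of the Hodge group, $\delta$ is trivial on $\Hg(X)$ if and only if $f(\delta)=0$. We write $R(X)=\ker(f)$, and we let $M(X)$ be the $\Q$-span of the image of~$f$. The map~$f$ is equivariant when $\Gamma$ acts on functions by right translation, and $M(X\times X')=M(X)+M(X')$.

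If $B$ is of CM type, $\Delta(B)$ is generated by the weights~$\beta$ of the torus~$L(B)$ on $H^1(B,\C)$. The functions $f(\beta)$ take the values~$\pm1$. If two CM abelian varieties have one of these functions in common, they have a simple factor in common.

\begin{lemma}\label{lem:lines}
Let $Y$ be simple of type~\textup{IV}. The $\Gamma$-stable saturated subgroups of rank~$1$ in~$\Delta(Y)$ are the groups $\Z d_\kappa$, where $K\subset E$ is an imaginary quadratic subfield, $\kappa$ is an embedding of~$K$, and $d_\kappa=\sum_{\sigma|_K=\kappa}\delta_\sigma$.
\end{lemma}

\begin{proof}
Write a generator as $\frac12\sum a_\sigma\delta_\sigma$ with $a_{\bar\sigma}=-a_\sigma$. There is a quadratic character $\epsilon$ of~$\Gamma$ with $a_{\gamma\sigma}=\epsilon(\gamma)a_\sigma$. It is non-trivial on complex conjugation and trivial on the stabilizer of~$\sigma$, so it defines an imaginary quadratic subfield of~$E$. The generator is then a multiple of~$d_\kappa$, which is a primitive element. The converse is clear.
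\end{proof}

\subsection{}
We call $\delta\in\Delta(X)$ \emph{tame} if there are a CM abelian variety~$B$ and an element $\beta\in\Delta(B)$ such that $\delta=\beta$ on $G(X\times B)$. The tame characters form a subgroup. It contains the tame characters of all factors of~$X$, and in particular all characters of its CM factors.

\begin{lemma}\label{lem:tame}
A tame element of $R(X)$ is trivial on~$G(X)$.
\end{lemma}

\begin{proof}
If $\delta=\beta$ on $G(X\times B)$, the same holds on $\Hg(X\times B)$, so $f(\beta)=f(\delta)=0$. By (CM), $\beta$ is trivial on~$G(B)$. Hence $\delta$ is trivial on $G(X\times B)$, which surjects onto~$G(X)$.
\end{proof}

The next result uses Schoen's device~\cite{Schoen} of adjusting a discriminant by means of an auxiliary factor.

\begin{proposition}\label{prop:det}
Let an imaginary quadratic field~$K$ act on~$Y$ with signature $(p,q)$, where $p,q\leq3$. If $p=q=3$, assume that the Weil classes are algebraic. Let $C$ be an elliptic curve with complex multiplication by~$K$, and let $\chi$ be the character of $H^{1,0}(C)$. Then the determinant of $H^1(Y,\C)_\kappa$ equals $(p-q)\chi$ on $G(Y\times C)$.
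\end{proposition}

\begin{proof}
Let $K$ act on $Y'=Y\times C^{3-p}\times C^{3-q}$, with signature $(1,0)$ on the first $3-p$ copies of~$C$ and $(0,1)$ on the others. Then $Y'$ is a sixfold of Weil type. If $p+q<6$, rescaling the polarization on one copy of~$C$ multiplies the determinant of the hermitian form by an arbitrary positive rational number. We may therefore make the form hyperbolic, and (M) applies. In all cases the Weil classes on~$Y'$ are algebraic. So the determinant of $H^1(Y',\C)_\kappa$ is trivial on $G(Y\times C)$, which is the assertion.
\end{proof}

\section{Hodge groups in dimension at most seven}

\subsection{}\label{ssec:Satake}
Let $\fs$ be the derived algebra of $\mathrm{Lie}\,\Hg(X)_\C$, and let $x\in\mathrm{Lie}\,\Hg(X)_\C$ be the element that acts as $1$ on $H^{1,0}(X)$ and as $-1$ on $H^{0,1}(X)$. We call a simple ideal of~$\fs$ non-compact if $x$ has a non-zero component in it. By the minimality of the Hodge group, every $\Gamma$-orbit of simple ideals contains a non-compact one.

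An irreducible constituent~$W$ of $H^1(X,\C)$ is, as an $\fs$-module, a tensor product of irreducible representations of simple ideals. As $x$ has only two eigenvalues, at most one non-compact ideal acts non-trivially on~$W$. Each non-trivial tensor factor is a minuscule representation of a classical Lie algebra; see \cite[\S1.3]{Deligne} or \cite[\S3]{Serre}. Up to automorphisms, those of dimension at most~$14$ are the standard representations of $\mathfrak{sl}_n$, $\mathfrak{sp}_n$ and~$\mathfrak{so}_{2k}$ ($k\geq3$), the spin representation of~$\mathfrak{so}_7$, and the second exterior power for~$\mathfrak{sl}_5$. The only symplectic ones among them are the standard representations of~$\mathfrak{sp}_n$. The only orthogonal one of dimension at most~$7$ is that of~$\mathfrak{so}_6$.

\begin{lemma}\label{lem:rigid}
Let $\fa$ be a simple ideal of~$\fs$ all of whose conjugates are non-compact. Let $W$ and~$W'$ be irreducible constituents of $H^1(X,\C)$ on which $\fa$ acts non-trivially. Then no other simple ideal acts non-trivially on~$W$. If $W\cong W'$ as $\fa$-modules, then $W\cong W'$ as representations of $\Hg(X)_\C$.
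\end{lemma}

\begin{proof}
If a second ideal acted on~$W$, two non-compact ideals would act on some conjugate of~$W$. This proves the first claim. Let $\psi$ and~$\psi'$ be the characters by which the connected centre acts on $W$ and~$W'$. For $\gamma\in\Gamma$, the component of~$x$ in~$\gamma\fa$ has the same two distinct eigenvalues on $\gamma W$ and on~$\gamma W'$, while $x$ has eigenvalues $\pm1$ on both. So $\gamma(\psi-\psi')$ vanishes on the central component of~$x$. As this holds for all~$\gamma$, minimality gives $\psi=\psi'$.
\end{proof}

\begin{proposition}\label{prop:simple}
Let $Y$ be simple of dimension $g\leq7$ and not of CM type. With the notation of\/~\textup{\ref{ssec:Albert}}, one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Y$ is of type \textup{I} or~\textup{II}, and $\Hg(Y)=L(Y)$.
\item $Y$ is a fourfold of Mumford type: $\fs=\mathfrak{sl}_2^3$, acting by the tensor product of the three standard representations.
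\item $Y$ is of type~\textup{III} with $e=1$ and $g\in\{4,6\}$, and $\Hg(Y)=L(Y)^0$.
\item $Y$ is of type~\textup{IV} with $d=1$, and $\Hg(Y)^{\mathrm{der}}=L(Y)^{\mathrm{der}}$. Either $e=2$ and $n\geq3$, or $(e,n)$ is one of $(4,2)$, $(4,3)$, $(6,2)$. If $n=2$, some but not all of the $w(\delta_\sigma)$ vanish.
\end{enumerate}
\end{proposition}

\begin{proof}
For types I and~II the Hodge group is semisimple and $W_\sigma$ is symplectic. Suppose $W_\sigma$ has more than one tensor factor. As $n\leq14$, the factors have dimensions $(2,2,2)$ or $(2,6)$, and $d=e=1$. All simple ideals then act on~$W_\sigma$, so exactly one is non-compact and all are conjugate. This gives~(ii). Otherwise each~$W_\sigma$ is the standard representation of an ideal~$\mathfrak{sp}_n$. These ideals are distinct because the~$W_\sigma$ are non-isomorphic, and we are in case~(i).

For type~III we have $g=ne$ with $n$ even, and $n\neq2$ because $Y$ is not of CM type. So $e=1$ and $n\in\{4,6\}$. By~\ref{ssec:Satake}, $\fs=\mathfrak{so}_n$.

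Let $Y$ be of type~IV, so that $n\geq2$. If $w=0$ the Hodge group is semisimple. In that case $W_\sigma$ is not self-dual as an $\fs$-module, since $W_\sigma\not\cong W_{\bar\sigma}$. In particular $w\neq0$ if $n=2$. Some $W_\sigma$ contains both Hodge types, as $Y$ is not of CM type, and this gives the last assertion of~(iv).

Suppose $e=2$. If $W_\sigma$ were self-dual as an $\fs$-module, the two eigenvalues of~$x$ on it would have equal multiplicities. This would give $w=0$, which we have just excluded. As before, all simple ideals act on~$W_\sigma$ and are conjugate. Since $n\leq7$, it follows that $\fs=\mathfrak{sl}_n$ with $n\geq3$. From $nd\leq7$ and $d\mid n$ we get $d=1$.

Suppose $e\geq4$. From $nde\leq14$ and $d\mid n$ we get $d=1$ and the three listed pairs $(e,n)$. A single ideal~$\mathfrak{sl}_n$ acts on each~$W_\sigma$. This gives an equivariant surjection from the set of pairs $\{\sigma,\bar\sigma\}$ to the set of simple ideals. As $e/2$ is prime, it is bijective or constant. If it were constant, Lemma~\ref{lem:rigid} would leave at most two isomorphism classes for the~$W_\sigma$. So it is bijective.
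\end{proof}

\begin{theorem}\label{thm:Hg}
Let $\dim(X)\leq7$. Then $\Hg(X)^{\mathrm{der}}$ is the product of the groups $\Hg(Y)^{\mathrm{der}}$ over the distinct simple factors~$Y$ of~$X$. If $X$ has no factor of Mumford type, then $\Hg(X)$ is the subgroup of $L(X)^0$ on which all characters in~$R(X)$ are trivial. If $X=Y\times Z$ with $Y$ of Mumford type, then $\Hg(X)=\Hg(Y)\times\Hg(Z)$.
\end{theorem}

\begin{proof}
For the first claim we must show that no simple ideal $\fa\subset\fs$ acts non-trivially on the~$H^1$ of two distinct simple factors $Y_1$ and~$Y_2$. Suppose it does. We may assume $\dim(Y_1)\leq3$. Then $Y_1$ is as in \ref{prop:simple}(i), or as in~(iv) with $(e,n)=(2,3)$. In both cases all ideals that act on $H^1(Y_1,\C)$ are non-compact, so Lemma~\ref{lem:rigid} applies to~$\fa$. Moreover $\fa$ is $\mathfrak{sp}_2$, $\mathfrak{sp}_4$, $\mathfrak{sp}_6$ or~$\mathfrak{sl}_3$.

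Let $W$ be a constituent of $H^1(Y_2,\C)$ on which $\fa$ acts. No other ideal acts on it, so by Proposition~\ref{prop:simple} it is the standard representation of~$\fa$ or its dual. Both of these occur in $H^1(Y_1,\C)$. By the lemma, $H^1(Y_1,\C)$ and $H^1(Y_2,\C)$ have a common constituent, which is a contradiction.

If there is no factor of Mumford type, it follows that $\Hg(X)$ contains the derived group of~$L(X)^0$. The quotient of $L(X)^0$ by its derived group is a torus with character group~$\Delta(X)$, and this gives the second claim. The third follows from the first, as $\Hg(Y)$ is then semisimple.
\end{proof}

\section{Two exceptional families}\label{sec:Exa}

It remains to understand $R(X)$. We begin with the two cases in which it contains unexpected elements.

\begin{example}\label{exa:b}
Let $A$ be a simple fourfold such that $E=\End^0(A)$ is a quartic CM field. By Proposition~\ref{prop:simple} there are embeddings $\sigma_1$, $\sigma_2$ with $w(\delta_{\sigma_1})=0$ and $w(\delta_{\sigma_2})=2$. The period domain of such fourfolds is a disc. The functions $f_i=f(\delta_{\sigma_i})$ take values in $\{0,\pm2\}$, and at each $\gamma\in\Gamma$ exactly one of them is non-zero. Hence $\dim M(A)=2$, and the only functions in~$M(A)$ with values in $\{\pm1\}$ are
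\[
\tfrac12(\pm f_1\pm f_2)\,.\tag{$*$}
\]

Let $T$ be the torus defined by $t\bar t=1$ in~$E^*$, and let $\chi_i$ be its character given by~$\sigma_i$. The four characters $\pm\chi_1\pm\chi_2$ form a $\Gamma$-stable set, so they define a $4$-dimensional representation of~$T$ over~$\Q$. The homomorphism $h$ from the unit circle to $T(\mathbb{R})$ with $\chi_1h(z)=1$ and $\chi_2h(z)=z$ makes it a Hodge structure of type $(1,0)+(0,1)$, which is polarizable because $T(\mathbb{R})$ is compact. It is the $H^1$ of a CM abelian surface~$B$, which we call the \emph{reflex surface} of~$A$. The functions attached to its weights are the four functions~$(*)$.

The functions attached to the weights of $H^2(B,\C)$ are therefore $\pm f_1$, $\pm f_2$ and twice~$0$. So for each~$\sigma$ there is a unique weight line $\ell_\sigma\subset H^2(B,\C)$ such that $\bigwedge^2W_\sigma\otimes\ell_\sigma$ is invariant under $\Hg(A\times B)$. The sum of these four lines is defined over~$\Q$. We obtain a $4$-dimensional space of Hodge classes
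\[
N\subset H^2(A)\otimes H^2(B)\,.
\]
\end{example}

\begin{example}\label{exa:c}
Let $Y\times C$ be of type~(c). The signatures force $w(\delta_\sigma)=\pm1$, with a sign that depends only on the restriction of~$\sigma$ to~$K'$. The period domain of such sixfolds is a product of two complex $2$-balls. Each $f(\delta_\sigma)$ is the function attached to one of the two weights of $H^1(C,\C)$. Pairing $\bigwedge^3W_\sigma$ with the line of the opposite weight, we obtain a $4$-dimensional space of Hodge classes
\[
N\subset H^3(Y)\otimes H^1(C)\,.
\]
\end{example}

\begin{proposition}\label{prop:new}
Let $X$ be of type \textup{(b)} or~\textup{(c)}, and let $Y$ be its simple factor that is not of CM type.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The classes in~$N$ are algebraic if and only if all elements of $\Delta(Y)$ are tame.
\item Consider the subalgebra of $H^*(X)$ generated by divisor classes and by the pull-backs, along homomorphisms, of Hodge classes on CM abelian varieties and of Weil classes for imaginary quadratic fields. It meets $N$ only in~$0$.
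\end{enumerate}
\end{proposition}

\begin{proof}
The characters of the four lines that span $N_\C$ lie in~$R(X)$. They are of the form $\delta_\sigma-\beta_\sigma$, with $\beta_\sigma$ a character of the CM factor. So (i) follows from Lemma~\ref{lem:tame}.

For (ii), choose $u$ in the centre of $L(Y)_\C$ such that all $\delta_\sigma$ take the value~$-1$ on~$u$. Let $u$ act on the cohomology of any abelian variety, through its $Y$-isotypic part. This action commutes with pull-backs along homomorphisms. It fixes divisor classes and all classes on CM abelian varieties. Let $X'$ be of Weil type. The component in~$\Delta(Y)$ of the determinant of $H^1(X',\C)_\kappa$ is preserved by~$\Gamma$ up to sign. By Lemma~\ref{lem:lines} it is an integral multiple of a sum of two of the~$\delta_\sigma$. Hence $u$ fixes the Weil classes on~$X'$. But $u$ acts on~$N_\C$ as~$-1$.
\end{proof}

\section{Relations between the factors}

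We now show that there are no further examples of this kind. Let $X=Y\times Z$ have dimension at most~$7$, where $Y$ is simple of type~IV, not of CM type, and $\dim(Y)\geq4$. The $Y$-component of any element of~$R(X)$ lies in
\[
P=\bigl\{\delta\in\Delta(Y)\bigm| f(\delta)\in M(Z)\bigr\}\,,
\]
which is a $\Gamma$-stable saturated subgroup of~$\Delta(Y)$.

We shall use the following facts. For a CM elliptic curve~$C$, the space $M(C)$ is a line on which $\Gamma$ acts by the quadratic character of its CM field. For a simple CM surface~$B'$, the space $M(B')$ is irreducible of dimension~$2$; this follows from Lemma~\ref{lem:lines}, since a quartic field with a primitive CM type has no imaginary quadratic subfield. For all other simple varieties of dimension at most~$2$ we have $M=0$.

\begin{proposition}\label{prop:rank}
If $P$ has rank at least~$2$, then $X$ has a factor of type \textup{(b)} or~\textup{(c)}, with $Y$ as its non-CM part.
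\end{proposition}

\begin{proof}
We have $e\geq4$, and we go through the three cases in Proposition~\ref{prop:simple}(iv).

Suppose $(e,n)=(6,2)$. Choose an element of~$\Gamma$ that permutes the three pairs $\{\sigma,\bar\sigma\}$ cyclically, and let $\gamma$ be its square. Then $\gamma$ has order~$3$ on~$\Delta(Y)$, and it acts trivially on~$M(Z)$ because $\dim(Z)\leq1$. The plane $\Pi=(1-\gamma)\Delta(Y)_\Q$ is irreducible under~$\gamma$. Among the three numbers $w(\gamma^i\delta_\sigma)$, some but not all are zero. So $f$ is non-zero on~$\Pi$, and hence injective. As $f(\Pi)$ has no non-zero $\gamma$-invariants, $P\cap\Pi=0$. Thus $P$ has rank at most~$1$, and this case does not occur.

Suppose $(e,n)=(4,3)$. Then $M(Y)\subset M(Z)$, and $M(Y)\neq0$ because the $w(\delta_\sigma)$ are odd. So $Z$ is a CM elliptic curve and $R(Y)$ has rank~$1$. By Lemma~\ref{lem:lines}, $E$ contains an imaginary quadratic field~$K$ that acts with signature $(3,3)$. It then contains a second one,~$K'$. The group~$\Gamma$ acts on $M(Y)=M(Z)$ by the character of~$K'$, so $Z$ has complex multiplication by~$K'$. All $w(\delta_\sigma)$ have the same absolute value, and this is~$1$ because $Y$ is not of CM type. So $K'$ acts with signature $(4,2)$, and $X$ is of type~(c).

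Suppose $(e,n)=(4,2)$. Then $M(Z)$ contains the plane~$M(Y)$, on which $\Gamma$ acts through a group of order dividing~$8$. We claim that $Z$ is not a simple threefold. If it were, it would be of CM type, as otherwise $\dim M(Z)\leq1$. Take an element of~$\Gamma$ that permutes the three pairs of embeddings of its CM field cyclically. Its eighth power is trivial on~$M(Y)$ but fixes at most a line in~$M(Z)$, which is impossible.

Consequently $M(Z)$ is a direct sum of pairwise non-isomorphic irreducible modules, one for each distinct simple CM factor of~$Z$. So $M(Y)=M(B')$, where $B'$ is a factor of~$Z$ that is a simple CM surface or a product of two distinct CM elliptic curves. The functions attached to the four weights of~$B'$ are distinct and take values in $\{\pm1\}$. They are therefore the functions~$(*)$, and $B'$ is the reflex surface of~$Y$.
\end{proof}

\subsection{}\label{ssec:proof}
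We now prove Theorems A and~B. The Hodge conjecture for~$X$ implies the conjecture for its factors, so the condition in Theorem~A is necessary. Assume from now on that it is satisfied. We show that the Hodge conjecture holds for~$X$, and that it holds for all powers of~$X$ if there is no factor of type (d) or~(e). We use induction on the dimension.

Suppose $X=Y\times Z$ with $Y$ of Mumford type. By Theorem~\ref{thm:Hg}, the Hodge ring of~$X$ is the tensor product of those of $Y$ and~$Z$. The Hodge ring of~$Y$ is generated by the polarization~\cite{MZ}, so we are done. From now on there is no such factor.

Let $Y$ be a simple factor of type~III. Any quadratic subfield~$K$ of $\End^0(Y)$ is imaginary, and $H^1(Y,\C)_\kappa$ is the standard representation of the orthogonal group $L(Y)_\C$. The signature is $(2,2)$ or $(3,3)$. In the latter case the Weil classes are algebraic for some~$K$, by (M) or by our assumption. Proposition~\ref{prop:det} gives $G(Y)\subset L(Y)^0$. As the other factors of $L(X)$ are connected, $G(X)\subset L(X)^0$.

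Let $S$ be the derived group of~$L(X)^0$. The space $H^*(X^k,\C)^S$ is a sum of eigenspaces indexed by elements of~$\Delta(X)$. By Theorem~\ref{thm:Hg}, the Hodge classes span the sum of the eigenspaces with $\delta\in R(X)$. By Lemma~\ref{lem:tame} it suffices to show that the characters $\delta\in R(X)$ that occur are tame.

A simple factor of dimension at most~$3$ that is of type~IV and not of CM type has signature $(2,1)$. By Proposition~\ref{prop:det}, all characters of varieties of dimension at most~$3$ are therefore tame. So we may assume that $X=Y\times Z$ is as at the beginning of this section. Write $\delta=\delta_Y+\delta_Z$. Then $\delta_Z$ is tame and $\delta_Y\in P$, and we may assume $P\neq0$.

If $P$ has rank at least~$2$, then $\delta_Y$ is tame by Propositions \ref{prop:rank} and~\ref{prop:new}(i) and our assumption. Otherwise $P=\Z d_\kappa$ for an imaginary quadratic field $K\subset E$, and $d_\kappa$ is the determinant of $H^1(Y,\C)_\kappa$. Let $(p,q)$ be the signature, with $p\geq q$. We have $q\geq1$ because $Y$ is not of CM type.

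Suppose $p\leq3$. If $p=q=3$, then $K$ is the only field for which $Y$ is of Weil type, because $R(Y)\subset P$. Its Weil classes are then algebraic, by (M) or by our assumption. So $d_\kappa$ is tame by Proposition~\ref{prop:det}.

Suppose $p\geq4$. Then $p>q$ and $\dim(Z)\leq2$. The non-zero function $f(d_\kappa)$ spans a line in~$M(Z)$ on which $\Gamma$ acts by the character of~$K$. So $Z$ has an elliptic factor with complex multiplication by~$K$. Hence $(p,q)$ is $(4,1)$, $(4,2)$ or $(5,1)$, and $X$ has a factor of type~(e). This finishes the proof of the assertion about powers.

It remains to treat $X$ itself in this last case. The character~$\delta_Z$ then occurs in $H^*(Z,\C)$, on a vector of some Hodge type $(a,b)$ with $a-b=w(\delta_Z)$. For each of the three signatures,
\[
|w(\delta_Y)|=|w(\delta_Z)|\leq\dim(Z)<p-q=w(d_\kappa)\,.
\]
As $\delta_Y$ is a multiple of~$d_\kappa$, it is zero. Thus $\delta$ is tame.\qed

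\section{Are the new classes algebraic?}

In this section we prove Theorem~C. The idea is to twist an exterior square by an elliptic curve, so that it acquires level~$1$, and to find the result in the cohomology of a uniruled threefold. Such twists go back to van Geemen~\cite{vG}. For~$H^1$ itself, Moonen~\cite{Moonen} realizes them by quotients of products of two curves; the curves we use are those in his examples 130 and~136. The use of symmetric powers of cyclic covers is due to Schoen~\cite{Schoen}.

\subsection{}
Let $m\in\{4,6\}$ and $K=\Q(\zeta_m)$, and let $C$ be an elliptic curve with complex multiplication by~$K$. Let $Y$ be an abelian fivefold on which $K$ acts with signature $(4,1)$, and write $V_\kappa=H^1(Y,\C)_\kappa$. The sum of $\bigwedge^2V_\kappa\otimes H^{0,1}(C)$ and its complex conjugate is defined over~$\Q$. It gives a sub-Hodge structure
\[
U(Y)\subset H^3(Y\times C)
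\]
of type $(2,1)+(1,2)$.

\begin{proposition}\label{prop:U}
There are an abelian variety~$J$ and an algebraic correspondence that maps $H^1(J)$ isomorphically onto~$U(Y)$.
\end{proposition}

\begin{proof}
Take $a=(1,1,1,1,1,1,2)$ if $m=4$, and $a=(1,1,2,2,2,2,2)$ if $m=6$. In both cases $\sum a_i=2m$. For distinct $\lambda_1,\ldots,\lambda_7\in\C$, let $D_\lambda$ be the smooth projective curve given by
\[
y^m=\prod_{i=1}^7\,(x-\lambda_i)^{a_i}\,,
\]
with $\zeta\in\mu_m$ acting by $y\mapsto\zeta y$. Let $Y_\lambda$ be the part of its Jacobian that corresponds to the two faithful characters of~$\mu_m$. The subspace~$V_\kappa$ of $H^1(D_\lambda,\C)$ on which $\zeta$ acts as~$\zeta$ has Hodge numbers $(4,1)$. By \cite[Proposition~3.9]{DM}, the periods of the~$Y_\lambda$ fill a non-empty open subset of the complex $4$-ball.

We first treat $Y=Y_\lambda$. Write $C$ as $v_0^2=u_0^3+u_0$ if $m=4$, and as $v_0^2=u_0^3+1$ if $m=6$. Let $\zeta$ act on it by $(u_0,v_0)\mapsto(\zeta^{-2}u_0,\zeta^{-3}v_0)$, so that it acts on $H^{0,1}(C)$ as~$\zeta^{-1}$. Let $H$ be the group of order~$2m^2$ that acts on $D_\lambda\times D_\lambda\times C$ and is generated by the elements $(\zeta_1,\zeta_2,\zeta_1\zeta_2)$ and the exchange of the first two factors. The exchange acts on $H^1\otimes H^1$ with the usual sign, so
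\[
\textstyle\bigwedge^2V_\kappa\otimes H^{0,1}(C)\subset H^3(D_\lambda\times D_\lambda\times C,\C)^H\,.
\]

We claim that the quotient $Q=(D_\lambda\times D_\lambda\times C)/H$ is uniruled. Put $z=y_1y_2$. Then $z^m=F$, where $F=\prod\bigl((x_1-\lambda_i)(x_2-\lambda_i)\bigr)^{a_i}$ is a polynomial of degree~$2m$ on $\mathrm{Sym}^2(\PP^1)=\PP^2$. The functions $u=z^2u_0$ and $v=z^3v_0$ are $H$-invariant. The function field of the triple product has degree at most~$2m^2$ over $\C(\PP^2)(u,v)$, so the latter is the function field of~$Q$. Thus $Q$ is birational to the Weierstrass model $\pi\colon Q'\to\PP^2$ given by
\[
v^2=u^3+Fu\quad(m=4)\,,\qquad v^2=u^3+F\quad(m=6)\,.
\]
Its fundamental line bundle is $\mathcal{O}(2)$, so $\omega_{Q'}=\pi^*\mathcal{O}(-1)$. A singular point of~$Q'$ is a singular point of a fibre, so the singular locus has dimension at most~$1$. General complete intersection curves therefore lie in the smooth locus. They cover a dense open subset and have negative canonical degree. The criterion of Miyaoka and Mori~\cite{MM}, applied to a resolution of~$Q'$, proves the claim.

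So there are a smooth projective surface~$\Sigma$ and a surjective morphism $\tilde{Q}\to Q$, where $\tilde{Q}$ is obtained from $\Sigma\times\PP^1$ by blowing up points and smooth curves. By the blow-up formula and hard Lefschetz for~$\Sigma$, the space $H^3(\tilde{Q})$ is the image of the~$H^1$ of an abelian variety under an algebraic correspondence. Pull back and push forward through a resolution of a dominant component of $\tilde{Q}\times_Q(D_\lambda\times D_\lambda\times C)$. This sends the pull-back of a class in $H^3(Q)$ to a fixed non-zero multiple of its pull-back to the triple product, so the image of $H^3(\tilde{Q})$ contains all $H$-invariant classes. The projection $H^1(D_\lambda)\to H^1(Y_\lambda)$ and the cup product on~$Y_\lambda$ are algebraic. Hence $U(Y_\lambda)$ is contained in the image of the~$H^1$ of an abelian variety under an algebraic correspondence. Polarizable Hodge structures are semisimple, and Hodge morphisms between the~$H^1$ of abelian varieties are algebraic. It follows that every isomorphism of Hodge structures $H^1(J)\to U(Y_\lambda)(1)$, with $J$ an abelian variety, is algebraic.

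We now pass to arbitrary~$Y$. Let $\mathcal{Y}\to\mathcal{S}$ be the universal abelian scheme over the quotient of the above $4$-ball by a neat arithmetic group. As the rank is odd, any two hermitian forms over~$K$ of signature $(4,1)$ become isometric after a positive rescaling. So $Y$, with its $K$-action, is isogenous to a fibre~$\mathcal{Y}_s$. The $U(\mathcal{Y}_s)(1)$ form a polarizable variation of type $(1,0)+(0,1)$ with an integral structure, which comes from an abelian scheme $\mathcal{J}\to\mathcal{S}$. The isomorphisms $H^1(\mathcal{J}_s)\to U(\mathcal{Y}_s)(1)$ form a flat family of Hodge classes on $\mathcal{J}_s\times\mathcal{Y}_s\times C$. The set of~$s$ for which this class is algebraic is a countable union of closed subvarieties, and we have shown that it contains a non-empty open set in the analytic topology. It is therefore all of~$\mathcal{S}$.
\end{proof}

\subsection{}
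To prove Theorem~C, let $A\times B$ be of type~(b) with $K\subset E$. Then $K$ acts on~$A$ with signature $(3,1)$, so $Y=A\times C$ has an action of signature $(4,1)$. The lines $\bigwedge^2W_\sigma\otimes H^{0,1}(C)$ with $\sigma|_K=\kappa$, together with their complex conjugates, define a sub-Hodge structure $U_0\subset U(Y)$ whose Hodge group is commutative. Under the isomorphism of Proposition~\ref{prop:U} it corresponds to $H^1(B')$, for a CM factor $B'$ of~$J$. The isomorphism $H^1(B')\to U_0$ is algebraic, hence equivariant under $G(A\times C\times B')$. On this group each $\delta_\sigma-\chi$ with $\sigma|_K=\kappa$ is therefore equal to a weight of $H^1(B',\C)$. So all elements of~$\Delta(A)$ are tame. By Proposition~\ref{prop:new}(i) the classes in~$N$ are algebraic, and \ref{ssec:proof} gives the Hodge conjecture for all powers of $A\times B$.\qed

\begin{remark}
The cases left open in Theorem~A would all follow from the algebraicity of the Weil classes on split abelian eightfolds, for CM fields of degree $2$ and~$4$. Indeed, let $Y$ be the non-CM factor in (a), (b) or~(c), and let $E'$ be the imaginary quadratic field in case~(a) and the quartic field~$E$ otherwise. Multiply $Y$ by one or two abelian varieties with complex multiplication by~$E'$, with CM types chosen so that the resulting eightfold has balanced signatures. Rescaling the polarization on one of these by a totally positive element makes the hermitian form hyperbolic. If the Weil classes of this eightfold are algebraic, then the determinants of the $E'$-eigenspaces in $H^1(Y,\C)$ agree with characters of the auxiliary factors, as in Proposition~\ref{prop:det}. In case~(a) these determinants are then trivial on~$G(Y)$, and in the other two cases Proposition~\ref{prop:new}(i) applies.
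\end{remark}

\end{document}
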